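\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{natbib}

\newcommand{\NED}{\mathrm{NED}}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Comparison of Oracles:\\ A Short Proof of the Equivalence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oracle holds a partition of the state space and sends public signals to privately informed players.
Lagziel, Lehrer and Wang characterize when two oracles support the same equilibrium outcomes in all games: their partitions must agree in every common knowledge component and have matching information loops.
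We give a short, self-contained proof.
Necessity comes from one betting game and one binary experiment, and sufficiency from an induction that cuts the state space at a single atom.
We also show by example that two definitions behind the original statement must be amended for it to hold.
\end{abstract}

\noindent JEL classification: C72, D82, D83.

\smallskip
\noindent Keywords: equivalent oracles; public signals; common knowledge; information loops.

\section{Introduction}

An outside expert who addresses a group of privately informed players can base an announcement only on what she knows.
Still, two experts who know different things may be able to bring about exactly the same behavior.
\citet{PartII}, henceforth Part~II, call such experts \emph{oracles}, and call two oracles \emph{equivalent} if each can reproduce the other's equilibrium outcomes in every game.
Their main result, Theorem~4 there, characterizes equivalence in terms of the oracles' partitions.
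Our objective is to give a simple proof of it.

The characterization has a local part and a global part.
Locally, the partitions must agree in every \emph{common knowledge component} (CKC) of the players.
The global part concerns \emph{information loops}, which are closed paths that move alternately within CKCs and within atoms of an oracle's partition.
For example, suppose the CKCs are $\{a,a'\}$ and $\{b,b'\}$, and the oracle's atoms are $\{a,b\}$ and $\{a',b'\}$.
This oracle knows the state once the CKC is given.
Yet any signal that doubles the odds of $a$ against $a'$ also doubles the odds of $b$ against $b'$.
The loop $(a,a',b',b)$ records this constraint.

The proof in Part~II has many layers.
It imports two results from the companion paper \citep{PartI}, henceforth Part~I.
It settles the loop-free case by a compactness argument over sub-strategies, and treats the covering and the ordering of loops by separate constructions.
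It then decomposes loops into type-2 irreducible ones, groups these into clusters, and glues the clusters together.

Our proof has three steps and uses none of these results.
First, a betting game forces a dominating oracle to send, within each CKC, the other oracle's signal together with noise (Proposition~\ref{prop:replica}).
Second, we apply this to a single binary experiment with generic probabilities.
One product identity along a loop then gives both its cover and its order (Proposition~\ref{prop:necessary}).
Third, if the loops match, an atom of one oracle that the other oracle splits must disconnect the state space.
We cut there and apply induction (Proposition~\ref{prop:sufficient}).

The statement itself needs two amendments, because it is false if the definitions of Part~II are read literally.
The main one concerns dominance, which Part~II defines by equality of sets of equilibrium outcomes.
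Public noise can enlarge these sets, and we show that under exact equality an oracle is equivalent only to itself (Observation~\ref{obs:equality}).
The theorem holds with inclusion, which is the authors' own choice in a later version \citep{Revised}, and also with equality of convex hulls.
The other amendment concerns covers of loops that revisit a CKC (Example~\ref{ex:cover}).
We place no restriction on the partitions or on the number of CKCs.

\subsection{Relation to literature}

The model, the loops and the characterization are due to Lagziel, Lehrer and Wang, who build on \citet{Blackwell1951} and \citet{Aumann1976}.
Several of our tools are theirs as well.
Generic binary experiments come from Part~I.
The product of likelihood ratios along a loop, the link between balance and covers, and the shortening of loops all appear in Part~II.
So does the idea of aligning signals along a loop, which is applied there to three selected pairs and an experiment tailored to them.
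Our gluing formula is the one in Lemma~2 of Part~II.
What we add is an argument that handles all loops with one experiment, and a choice of cut that makes sub-strategies and clusters unnecessary.

The later version, \citet{Revised}, characterizes dominance through the posteriors generated within each CKC, relates covers to Eulerian digraphs, and states the equivalence criterion through order-preserving covers.
Corollary~\ref{cor:variants} proves that form of the criterion too.
We have consulted only the opening sections of that version, so our comparisons of proofs refer to Part~II.

Testing beliefs by fair bets goes back to \citet{deFinetti1937}.
Games that identify an information structure are used by \citet{Gossner2000}, and the game of beliefs in Part~I plays the role of our betting game.
Product conditions along cycles are familiar from the study of common priors \citep{RodriguesNeto2009,HellmanSamet2012}, and \citet{LagzielLehrer} use them to describe the posteriors that a given mediator can induce.

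\heading{The structure of the paper.}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:loops} collects what we need about loops.
Section~\ref{sec:dominance} gives necessary conditions and a sufficient condition for dominance.
Section~\ref{sec:equivalence} combines them into the equivalence theorem.
The proofs are in the appendix.

\section{The model}\label{sec:model}

Fix a finite state space $\Omega$, a common prior $\mu$ with full support (as is implicit in Part~II), and $n\ge2$ players with information partitions $\Pi_1,\dots,\Pi_n$.
For a partition $F$, write $F(\omega)$ for the atom containing $\omega$.
Two states belong to the same CKC if they are joined by a chain in which every two consecutive states share an atom of some $\Pi_k$.
In particular, every player knows the realized CKC.
A \emph{game} $G$ gives each player a finite set of actions and a payoff that depends on the state and the action profile.

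An oracle is a partition $F$ of $\Omega$.
A \emph{strategy} of the oracle is a map $\tau:\Omega\to\Delta(S)$ that is constant on the atoms of $F$, where $S$ is a finite set of signals of its choice.
A signal $s$ is \emph{possible} at $\omega$ if $\tau(s|\omega)>0$.
In the game $G(\tau)$, each player observes his own atom and the public signal, and then acts.
An \emph{outcome} is a joint distribution of the state and the action profile, and $\NED(G(\tau))$ is the set of Nash equilibrium outcomes of $G(\tau)$.

\subsection{Partial ordering of oracles}

Throughout, Oracle $i\in\{1,2\}$ has partition $F_i$, its strategies are denoted $\tau_i$, and $-i$ is the other oracle.
We say that $F_1$ \emph{refines $F_2$ in every CKC} if any two states that share a CKC and an atom of $F_1$ also share an atom of $F_2$.
The partitions \emph{agree in every CKC} if this holds in both directions.

\begin{definition}\label{def:dominance}
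Oracle 1 \emph{dominates} Oracle 2 if, for every $G$ and $\tau_2$, each outcome in $\NED(G(\tau_2))$ belongs to $\NED(G(\tau_1))$ for some $\tau_1$.
The oracles are \emph{equivalent} if each dominates the other.
\end{definition}

We choose this weak requirement so that the necessity part of the theorem is as strong as possible.
The sufficiency part will deliver much more, namely one $\tau_1$ that works for all games and outcomes.
The next observation explains why it cannot deliver the exact equality in Definition~1 of Part~II.

\begin{obs}\label{obs:equality}
The following holds if and only if $F_1$ refines $F_2$ on all of $\Omega$: for every $G$ and $\tau_2$ there is $\tau_1$ with $\NED(G(\tau_1))=\NED(G(\tau_2))$.
\end{obs}

\begin{proof}
If $F_1$ refines $F_2$, take $\tau_1=\tau_2$.
Otherwise, pick $x,y$ with $F_1(x)=F_1(y)$ and $F_2(x)\ne F_2(y)$.
Let $G$ have two actions per player and zero payoffs, so that every strategy profile is an equilibrium.
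Then $\NED(G(\tau))$ contains an outcome with correlated actions given $\omega$ exactly when $\tau(\cdot|\omega)$ is not a point mass.
Let $\tau_2$ toss a fair coin on $F_2(x)$ and send a fixed signal elsewhere.
It permits correlation at $x$ but not at $y$, whereas every $\tau_1$ permits it at both states or at neither.
\end{proof}

\begin{example}\label{ex:equality}
There are two states and all players know the state.
Oracle 1 knows nothing and Oracle 2 knows the state.
The CKCs are singletons, so the partitions agree in every CKC and there are no loops.
The conditions of Theorem~4 in Part~II therefore hold, but exact equality fails by Observation~\ref{obs:equality}.
\end{example}

\subsection{Replicas}

The following notion lets us pass from games to signals.

\begin{definition}\label{def:replica}
Let $\tau_1$ and $\tau_2$ have signal sets $T$ and $S$.
We say that $\tau_1$ \emph{replicates} $\tau_2$ on a CKC $C$ if there are \emph{labels} $\lambda_C:T\to S$ and \emph{weights} $w_C:T\to[0,1]$ such that, for all $\omega\in C$, $t\in T$ and $s\in S$,
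\begin{equation}\label{eq:replica}
\tau_1(t|\omega)=w_C(t)\,\tau_2(\lambda_C(t)|\omega)
\qquad\text{and}\qquad
\sum_{t:\,\lambda_C(t)=s}w_C(t)=1 .
\end{equation}
If this holds on every CKC, $\tau_1$ is a \emph{replica} of $\tau_2$.
\end{definition}

In words, within $C$ the label of $t$ is distributed as the signal of $\tau_2$, and the rest of $t$ is noise.
The same signal may carry different labels in different CKCs.
A replica induces the same distribution over profiles of posteriors as $\tau_2$, which is the property that the sufficiency proofs of Part~II aim for.

\begin{proposition}\label{prop:replica}
\leavevmode
\begin{enumerate}[(a)]
\item If $\tau_1$ is a replica of $\tau_2$, then $\NED(G(\tau_2))\subseteq\NED(G(\tau_1))$ for every $G$.
\item If Oracle 1 dominates Oracle 2, and every signal of $\tau_2$ is possible at every state, then Oracle 1 has a replica of $\tau_2$.
\end{enumerate}
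\end{proposition}

For part (b), the players report a signal of $\tau_2$ and are offered bets that are fair given that signal.
If they agree on a report and decline all bets, their beliefs must be those that the reported signal induces.

\section{Information loops}\label{sec:loops}

We recall the loops of Part~II and single out those with no repetitions.
Indices are taken modulo $m$.

\begin{definition}\label{def:loop}
An \emph{$F$-loop} is a sequence $(\omega_1,\ow_1,\dots,\omega_m,\ow_m)$ of distinct states, with $m\ge2$, such that for every $j$ the \emph{pair} $(\omega_j,\ow_j)$ lies in one CKC $C_j$, we have $C_j\ne C_{j+1}$, and $F(\ow_j)=F(\omega_{j+1})$.
The loop is \emph{irreducible} if no proper subset of its states can be arranged into an $F$-loop.
It is \emph{simple} if the CKCs $C_1,\dots,C_m$ are distinct and the atoms $F(\omega_1),\dots,F(\omega_m)$ are distinct.
\end{definition}

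To compare a loop with another partition $F'$, view each pair as an \emph{$F'$-arrow} from the atom $F'(\omega_j)$ to the atom $F'(\ow_j)$.

\begin{definition}\label{def:cover}
A set of pairs is \emph{$F'$-balanced} if every atom of $F'$ has as many incoming as outgoing arrows from this set.
A loop is \emph{$F'$-covered} if its pairs with $F'(\omega_j)\ne F'(\ow_j)$ can be split into groups, called \emph{sub-loops}, each of which forms an $F'$-loop in some order.
In a sub-loop we allow consecutive pairs to lie in the same CKC.
\end{definition}

The last sentence is our second amendment.
It matters only for loops that revisit a CKC.
Part~II uses it tacitly when proving that balanced loops are covered, and the theorem fails without it.

\begin{example}\label{ex:cover}
Let the CKCs be $\{a,a',b,b'\}$ and $\{c,c',d,d'\}$, and let both oracles have the partition $\{\{a,a',d,d'\},\{b,b',c,c'\}\}$.
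They are trivially equivalent.
In the loop $(a,b,c,c',b',a',d,d')$, the only pairs that the partition separates are $(a,b)$ and $(b',a')$.
These lie in the same CKC, so without the amendment this loop has no cover.
\end{example}

The next lemma contains all the facts about loops that we use.

\begin{lemma}\label{lem:loops}
\leavevmode
\begin{enumerate}[(a)]
\item A loop is $F'$-covered if and only if the set of its pairs is $F'$-balanced.
\item Every simple loop is irreducible, and every irreducible loop with at least $6$ states is simple.
\item Suppose that $F_1$ and $F_2$ agree in every CKC and that every simple $F_2$-loop is $F_1$-balanced.
Then no non-empty proper set of pairs of a simple $F_1$-loop is $F_2$-balanced.
\end{enumerate}
\end{lemma}

\section{Necessary and sufficient conditions for dominance}\label{sec:dominance}

We begin with the necessary conditions.

\begin{proposition}\label{prop:necessary}
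Suppose that Oracle 1 dominates Oracle 2. Then:
\begin{enumerate}[(a)]
\item $F_1$ refines $F_2$ in every CKC;
\item every $F_1$-loop is $F_2$-balanced;
\item an $F_1$-loop with no non-empty proper $F_2$-balanced set of pairs is an $F_2$-loop, in the same order.
\end{enumerate}
\end{proposition}

All three parts come from a replica of one generic binary strategy.
A signal of the replica labels each pair of a loop by $0$ or $1$, and genericity forces the pairs with a given label to be balanced.
In case (c) the labels are therefore constant along the loop, and this determines its order.

The sufficient condition involves only simple loops.

\begin{proposition}\label{prop:sufficient}
If $F_1$ refines $F_2$ in every CKC and every simple $F_1$-loop is an $F_2$-loop, then Oracle 1 has a replica of every $\tau_2$.
\end{proposition}

The idea is that two states pooled by $F_1$ and separated by $F_2$ cannot be consecutive in a simple $F_1$-loop.
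Their common atom is then the only link between two parts of the state space, and these parts can be treated separately.

Propositions~\ref{prop:replica}(a), \ref{prop:necessary}(a) and \ref{prop:sufficient} immediately give the loop-free characterization, Theorem~1 of Part~II, with dominance as in Definition~\ref{def:dominance}.

\begin{corollary}
In the absence of $F_1$-loops, refinement of $F_2$ by $F_1$ in every CKC is necessary and sufficient for Oracle 1 to dominate Oracle 2.
\end{corollary}

\section{Equivalent oracles}\label{sec:equivalence}

We can now state the main result.
Theorem~4 of Part~II is the equivalence of (i) and (ii).

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item The two oracles are equivalent.
\item The partitions agree in every CKC and, for $i=1,2$, every $F_i$-loop is $F_{-i}$-covered and every irreducible $F_i$-loop with at least $6$ states is an irreducible $F_{-i}$-loop.
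\item The partitions agree in every CKC and, for $i=1,2$, every simple $F_i$-loop is an $F_{-i}$-loop.
\item Each oracle has a replica of every strategy of the other.
\end{enumerate}
\end{theorem}

The passage from (ii) to (iii) uses covers only for loops with four states, so it does not depend on the amendment in Definition~\ref{def:cover}.
Moreover, since (i) and (iv) coincide, any notion of dominance that lies between Definition~\ref{def:dominance} and the existence of replicas yields the same equivalent oracles.
The next corollary records two such notions.
The first is that of \citet{Revised}.
The second is that of Part~II when the players have a public randomization device.
Call a cover \emph{order-preserving} if each sub-loop inherits its cyclic order from the covered loop.

\begin{corollary}\label{cor:variants}
Each of the following, required for both $i=1,2$, is equivalent to the statements of Theorem~\ref{thm:main}.
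\begin{enumerate}[(a)]
\item For every $\tau_{-i}$ there is $\tau_i$ such that $\NED(G(\tau_{-i}))\subseteq\NED(G(\tau_i))$ for every $G$.
\item For every $\tau_{-i}$ and $G$ there is $\tau_i$ such that $\NED(G(\tau_{-i}))$ and $\NED(G(\tau_i))$ have the same convex hull.
\item The partitions agree in every CKC, and every irreducible $F_i$-loop has an order-preserving $F_{-i}$-cover.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{99}

\bibitem[Aumann(1976)]{Aumann1976}
Aumann, R.~J. (1976). Agreeing to disagree. \emph{Annals of Statistics} 4, 1236--1239.

\bibitem[Blackwell(1951)]{Blackwell1951}
Blackwell, D. (1951). Comparison of experiments. In \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 93--102.

\bibitem[de Finetti(1937)]{deFinetti1937}
de Finetti, B. (1937). La pr\'evision: ses lois logiques, ses sources subjectives. \emph{Annales de l'Institut Henri Poincar\'e} 7, 1--68.

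\bibitem[Gossner(2000)]{Gossner2000}
Gossner, O. (2000). Comparison of information structures. \emph{Games and Economic Behavior} 30, 44--63.

\bibitem[Hellman and Samet(2012)]{HellmanSamet2012}
Hellman, Z. and D. Samet (2012). How common are common priors? \emph{Games and Economic Behavior} 74, 517--525.

\bibitem[Lagziel and Lehrer(2026)]{LagzielLehrer}
Lagziel, D. and E. Lehrer (2026). The structure of joint posterior beliefs. arXiv:2510.20986, revised version.

\bibitem[Lagziel et~al.(2025a)]{PartI}
Lagziel, D., E. Lehrer, and T. Wang (2025a). Comparison of oracles: Part I. Working paper.

\bibitem[Lagziel et~al.(2025b)]{PartII}
Lagziel, D., E. Lehrer, and T. Wang (2025b). Comparison of oracles: Part II. arXiv:2511.04449.

\bibitem[Lagziel et~al.(2026)]{Revised}
Lagziel, D., E. Lehrer, and T. Wang (2026). Public information generators: Common knowledge and information loops. arXiv:2505.15955, revised version.

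\bibitem[Rodrigues-Neto(2009)]{RodriguesNeto2009}
Rodrigues-Neto, J.~A. (2009). From posteriors to priors via cycles. \emph{Journal of Economic Theory} 144, 876--883.

\end{thebibliography}

\appendix
\section{Appendices}

\subsection{Proof of Proposition~\ref{prop:replica}}

\begin{proof}
(a) Fix an equilibrium of $G(\tau_2)$.
Under $\tau_1$, let each player respond to $t$ in the CKC $C$ as he responds to $\lambda_C(t)$ in that equilibrium.
By \eqref{eq:replica}, his beliefs about the state and the others' actions are the same as after $\lambda_C(t)$, so this is an equilibrium.
The label is distributed as $\tau_2(\cdot|\omega)$, so the outcome is unchanged.

(b) Consider the following game.
Player $k$ reports a signal $r_k\in S$.
He also either abstains, and gets $0$, or bets on $x$ against $y$, where $x$ and $y$ are distinct states in a common atom of $\Pi_k$.
At state $\omega$ this bet pays
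\[
\frac{\mathbf 1_{\{\omega=x\}}-\mathbf 1_{\{\omega=y\}}}{\mu(\omega)\,\tau_2(r_{k+1}|\omega)},
\]
where $r_{n+1}=r_1$.
Under $\tau_2$, it is an equilibrium for everyone to report the signal and abstain: a player's report does not affect his own payoff, and every bet has conditional expectation $0$.
By dominance, some $\tau_1$ has an equilibrium with the same outcome.

In that equilibrium, everyone abstains and all reports coincide almost surely.
The reports are independent given the state $\omega$ and the signal $t$.
Hence, whenever $t$ is possible at $\omega$, they all equal some fixed $\lambda(\omega,t)\in S$.

Let $x\ne y$ share an atom of $\Pi_k$, let $t$ be possible at $x$, and put $s=\lambda(x,t)$.
If $t$ is also possible at $y$, then $\lambda(y,t)=s$, because player $k$ cannot tell $x$ from $y$.
So in either case, betting on $x$ against $y$ after observing this atom and $t$ would change his expected payoff by
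\[
\frac{\tau_1(t|x)}{\tau_2(s|x)}-\frac{\tau_1(t|y)}{\tau_2(s|y)} .
\]
The opposite bet changes it by the opposite amount.
Neither is profitable, so the two ratios are equal.
In particular, $t$ is possible at $y$.

Any two states of a CKC $C$ are joined by a chain of such steps.
Thus a signal $t$ that is possible somewhere in $C$ is possible throughout $C$, with a constant report $\lambda_C(t)$ and a constant ratio $w_C(t)$.
Give every other signal weight $0$ and any label.
This is the first equation in \eqref{eq:replica}.
Since the outcomes coincide, the report $s$ has probability $\tau_2(s|\omega)>0$ at $\omega$, which gives the second.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:loops}}

\begin{proof}
(a) A balanced set of arrows splits into directed cycles: follow arrows until an atom repeats, remove the resulting cycle, and continue.
The cycles of length one are the pairs that $F'$ does not separate, and the longer ones are the sub-loops of a cover.
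Conversely, each sub-loop and each unseparated pair is balanced, and so is their union.

(b) In a simple loop, each state shares its CKC with exactly one other state and its atom with exactly one other state, and these are its two neighbors in the cyclic sequence.
A loop formed from some of these states must therefore contain both neighbors of each of its states, and hence all the states.

Now take an $F$-loop with $m\ge3$ pairs that is not simple.
If $C_j=C_l$ with $j<l$, then $l\ge j+2$, and $(\omega_l,\ow_j,\omega_{j+1},\ow_{j+1},\dots,\omega_{l-1},\ow_{l-1})$ is a shorter $F$-loop.
If the CKCs are distinct, then $F(\omega_j)=F(\omega_l)$ for some $j<l$.
The pairs $j,\dots,l-1$ then close up, and so do the remaining pairs.
One of these two groups has at least two pairs and is a shorter $F$-loop.

(c) Such a set would contain a directed cycle of $F_2$-arrows.
The pairs of a simple $F_1$-loop lie in distinct CKCs, and each is separated by $F_1$, hence by $F_2$.
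So this cycle is a simple $F_2$-loop, and by assumption it is $F_1$-balanced.
But the $F_1$-arrows of a simple $F_1$-loop form one directed cycle through distinct atoms, and no non-empty proper part of such a cycle is balanced.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:necessary}}

\begin{proof}
Choose numbers $p_B\in(0,1)$, one for each atom $B$ of $F_2$, that are algebraically independent over $\mathbb Q$; almost every choice will do.
On $B$, let $\tau_2$ send the signal $1$ with probability $p_B$ and the signal $0$ otherwise.
By Proposition~\ref{prop:replica}(b), Oracle 1 has a replica $\tau_1$.
By \eqref{eq:replica},
\begin{equation}\label{eq:recover}
p_{F_2(\omega)}=\sum_{t:\,\lambda_C(t)=1}\tau_1(t|\omega)
\qquad\text{for every CKC $C$ and every $\omega\in C$.}
\end{equation}

(a) Within $C$, the right-hand side of \eqref{eq:recover} depends only on $F_1(\omega)$, and the numbers $p_B$ are distinct.

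(b) Fix an $F_1$-loop.
We have $\tau_1(t|\ow_j)=\tau_1(t|\omega_{j+1})$, and a signal possible at one state of a CKC is possible at all of its states.
So each signal is possible either on the whole loop or nowhere on it.
Take a signal $t$ of the first kind and put $s_j=\lambda_{C_j}(t)$.
Substituting \eqref{eq:replica} in $\prod_j\tau_1(t|\omega_j)=\prod_j\tau_1(t|\ow_j)$ and canceling the positive weights gives
\[
\prod_{j=1}^m\tau_2(s_j|\omega_j)=\prod_{j=1}^m\tau_2(s_j|\ow_j).
\]
By algebraic independence, this is an identity of polynomials in the $p_B$.
By unique factorization, each factor $p_B$ and each factor $1-p_B$ occurs equally often on both sides.
This says that the pairs with $s_j=1$ form an $F_2$-balanced set, and so do the pairs with $s_j=0$.
Hence the whole loop is $F_2$-balanced.

(c) Under the additional assumption, one of these two sets is empty.
So every signal that is possible on the loop has the same label in all of $C_1,\dots,C_m$.
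The sums in \eqref{eq:recover} for $\ow_j$ and for $\omega_{j+1}$ then have the same non-zero terms.
Thus $p_{F_2(\ow_j)}=p_{F_2(\omega_{j+1})}$, that is, $F_2(\ow_j)=F_2(\omega_{j+1})$ for every $j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sufficient}}

\begin{proof}
Fix $\tau_2$ and a non-empty union $W$ of CKCs.
We construct an $F_1$-measurable strategy on $W$ that replicates $\tau_2$ on every CKC in $W$, by induction on the number of these CKCs.
If $F_1$ refines $F_2$ on $W$, which includes the case of one CKC, take $\tau_2$ itself.
Otherwise, some atom $B$ of $F_1$ contains states $x,y\in W$ with $F_2(x)\ne F_2(y)$, and these lie in different CKCs.

\heading{Step 1: Cutting.}
Call two CKCs in $W$ adjacent if some atom of $F_1$ other than $B$ meets both.
Suppose that a path leads from the CKC of $x$ to that of $y$, and take a shortest one, $C_1,\dots,C_m$.
For $j<m$, choose $\ow_j\in C_j$ and $\omega_{j+1}\in C_{j+1}$ in a common atom $B_j\ne B$ of $F_1$.
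Put $\omega_1=x$ and $\ow_m=y$.
Since the path is shortest, its CKCs are distinct and so are the atoms $B_j$.
We thus obtain a simple $F_1$-loop.
By assumption it is an $F_2$-loop, so $F_2(y)=F_2(x)$, a contradiction.

Let $U$ be the union of the CKCs reachable from that of $x$, and let $V=W\setminus U$.
Then $x\in U$, $y\in V$, and $B$ is the only atom of $F_1$ that meets both $U$ and $V$.

\heading{Step 2: Gluing.}
The induction hypothesis provides strategies $\rho$ on $U$ and $\rho'$ on $V$.
Define
\[
\tau_1(t,t'|\omega)=
\begin{cases}
\rho(t|\omega)\,\rho'(t'|y), & \omega\in U,\\
\rho(t|x)\,\rho'(t'|\omega), & \omega\in V.
\end{cases}
\]
On $B\cap W$ both lines equal $\rho(t|x)\rho'(t'|y)$, so $\tau_1$ is $F_1$-measurable.
On a CKC $C\subseteq U$, if $\rho$ has labels $\lambda_C(t)$ and weights $w_C(t)$, then $\tau_1$ satisfies \eqref{eq:replica} with labels $\lambda_C(t)$ and weights $w_C(t)\rho'(t'|y)$.
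The case $C\subseteq V$ is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{(i) $\Rightarrow$ (ii).}
Apply Proposition~\ref{prop:necessary} in both directions.
The partitions agree in every CKC, and every $F_i$-loop is $F_{-i}$-balanced, hence covered by Lemma~\ref{lem:loops}(a).
Let $L$ be an irreducible $F_i$-loop with at least $6$ states.
By Lemma~\ref{lem:loops}(b) and (c), it is simple and no non-empty proper set of its pairs is $F_{-i}$-balanced.
By Proposition~\ref{prop:necessary}(c), it is an $F_{-i}$-loop.
If $F_{-i}(\omega_j)=F_{-i}(\omega_l)$ for some $j<l$, the pairs $j,\dots,l-1$ would be $F_{-i}$-balanced.
So $L$ is also simple, and hence irreducible, as an $F_{-i}$-loop.

\textbf{(ii) $\Rightarrow$ (iii).}
A simple $F_i$-loop with at least $6$ states is irreducible, so it is an $F_{-i}$-loop.
In a simple $F_i$-loop with $4$ states, both pairs are separated by $F_i$, hence by $F_{-i}$.
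Its cover is then one sub-loop on these two pairs, and two pairs have only one cyclic order.

\textbf{(iii) $\Rightarrow$ (iv) $\Rightarrow$ (i).}
These are Propositions~\ref{prop:sufficient} and \ref{prop:replica}(a).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:variants}}

\begin{proof}
(a) This condition follows from (iv) by Proposition~\ref{prop:replica}(a), and it implies (i).

(b) This condition implies (i), because an oracle can induce any finite mixture of its equilibrium outcomes by also announcing an independent lottery.
To derive it from (iv), let $\tau_1$ be a replica of $\tau_2$.
By Proposition~\ref{prop:replica}(a), it suffices to show that the outcome of each equilibrium $\sigma$ of $G(\tau_1)$ is a mixture of outcomes in $\NED(G(\tau_2))$.
For every CKC $C$ and $s\in S$, draw a signal $t_{C,s}$ with label $s$ according to the weights $w_C$.
Let the players respond to $s$ in $C$ as they respond to $t_{C,s}$ under $\sigma$.
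By \eqref{eq:replica}, every draw yields an equilibrium of $G(\tau_2)$, and the average outcome is that of $\sigma$.

(c) Assume (iii).
By Lemma~\ref{lem:loops}(b), an irreducible $F_i$-loop is either simple or consists of four states in one atom of $F_i$.
In the first case it covers itself.
In the second, $F_{-i}$ separates neither pair and there is nothing to cover.
Conversely, assume (c).
Simple loops are irreducible, so they are covered and hence balanced.
By Lemma~\ref{lem:loops}(c), any cover of a simple $F_i$-loop is one sub-loop containing all its pairs.
An order-preserving cover is therefore the loop itself, which gives (iii).
\end{proof}

\end{document}
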